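\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\title[The Arveson--Douglas conjecture on noncommutative spheres]{Failure of the Arveson--Douglas Conjecture\\ on Noncommutative Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sch}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We show that the Arveson--Douglas conjecture, recently proved for commuting variables, is false for variables that commute up to phases. The counterexample is the left ideal generated by $z_1+z_2+z_3$, and its behaviour depends on the arithmetic of the deformation parameter $\theta$. For rational $\theta$ the commutative estimates hold. For almost every $\theta$ the commutators in degree $n$ are not $O(1/n)$. For every Liouville number $\theta$ the quotient module is not $p$-essentially normal for any finite $p$.
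\end{abstract}

\maketitle

\section{Introduction}
A homogeneous ideal $I\subset\C[z_1,\ldots,z_d]$ determines a quotient of the Drury--Arveson space \cite{Arv98}, on which the coordinates act as a commuting tuple $T_1,\ldots,T_d$. Arveson conjectured that the commutators $[T_i^*,T_j]$ lie in the Schatten class $\Sch^p$ for all $p>d$ \cite{Arv05}. Douglas asked for the same when $p$ exceeds the dimension of the zero set of $I$, with a view to index theory on singular varieties \cite{Dou06}. Guo and Wang treated principal ideals and the case $d\leq 3$ \cite{GW08}, and cones over smooth projective varieties were treated in \cite{EE15,DTY16}. The conjecture has now been proved by Bruce and Dor-On \cite{BD26} and by Ding, Fang and Tang \cite{DFT26}. It holds in a strong form: on vectors of degree $n$, the commutators have norm $O(1/n)$.

All the ingredients of the problem survive when the variables satisfy
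$$
z_iz_j=e^{2\pi\ii\theta_{ij}}z_jz_i\;.
$$
There is a twisted Drury--Arveson space \cite{BB02,SS09}, with the same monomial norms as the usual one. Modulo $\Sch^p$, $p>d$, its shifts satisfy the relations of the noncommutative sphere $S^{2d-1}_\Theta$ of \cite{NO97,CL01}. The twisted Arveson--Douglas problem asks whether the quotients by graded left ideals inherit this property. A positive answer would attach a finitely summable extension of the algebra of $S^{2d-1}_\Theta$ to every such ideal.

We answer this question in the negative for every $d\geq 3$. The ideal we use is generated by the single linear form $z_1+z_2+z_3$, and the relevant parameter is $\theta=\theta_{12}+\theta_{23}+\theta_{31}$. If $\theta$ is irrational with unbounded partial quotients, the $O(1/n)$ estimate fails. If $\theta$ has irrationality exponent $\mu$, the quotient is not $p$-essentially normal for
$$
d-1<p<\tfrac12(d-2)\mu\;.
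$$
For Liouville numbers, which form a dense $G_\delta$, no finite $p$ works. In the opposite direction, the commutative theorem extends to all graded left ideals when all the sums $\theta_{ij}+\theta_{jk}+\theta_{ki}$ are rational. These statements are collected in Theorem~\ref{thm}. Only the last of them uses \cite{BD26,DFT26}. We do not decide whether the commutators are always compact.

Deformations of the Drury--Arveson space are mentioned in \cite{AGG26} as a direction to be explored in connection with the conjecture; we know of no earlier work on the twisted problem itself. Our argument adapts an idea from microlocal analysis that goes back to H\"ormander \cite{Hor60}: a solution of $\rho^*u=0$ cannot concentrate where $[\rho,\rho^*]$ is positive. When $\theta$ is close to a fraction with denominator $N$, the $N$th powers of the variables almost commute, and the quotient almost satisfies a linear equation in them. In a suitable range of degrees, the small remaining phase makes the commutator positive at one point of the corresponding projective line. On the other hand, good commutator estimates and a count of dimensions would produce a vector of the quotient concentrated at that point.

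Sec.~\ref{sec:shift} introduces the twisted shift and its quotients, and Sec.~\ref{sec:rat} deals with rational parameters. In Sec.~\ref{sec:cf} we estimate a finite $q$-product near a root of unity. Sec.~\ref{sec:line} contains the analysis of the linear ideal in three variables, from which the main theorem is deduced in Sec.~\ref{sec:main}. A general commutator inequality is proved in Appendix~\ref{app}.

\section{The twisted shift and its quotients}\label{sec:shift}
Let $\Theta=(\theta_{ij})$ be a real antisymmetric $d\times d$ matrix and $q_{ij}=e^{2\pi\ii\theta_{ij}}$. Let $\A_\Theta$ be the graded algebra with generators $z_1,\ldots,z_d$ and relations $z_iz_j=q_{ij}z_jz_i$. It has no zero divisors, and the monomials $z^k=z_1^{k_1}\cdots z_d^{k_d}$, $k\in\N^d$, form a basis. The twisted Drury--Arveson space $\HH=\bigoplus_{n\geq0}\HH_n$ is the completion of $\A_\Theta$ in which these monomials are orthogonal and
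$$
\|z^k\|^2=\frac{k!}{|k|!}\;,\qquad k!=k_1!\cdots k_d!\;,\quad |k|=k_1+\ldots+k_d\;.
$$
We write $e_k=z^k/\|z^k\|$, and $\eps_1,\ldots,\eps_d$ for the standard basis of $\Z^d$. Inner products are linear in the first variable. For an operator $X$ we set $\|X\|_{(n)}:=\|X|_{\HH_n}\|$.

Let $S_i$ be left multiplication by $z_i$. Up to a phase, $S_ie_k$ equals $\big(\frac{k_i+1}{|k|+1}\big)^{1/2}e_{k+\eps_i}$. Hence on $\HH_n$, $n\geq1$,
\begin{equation}\label{eq:rel}
S_iS_i^*e_k=\frac{k_i}{n}\,e_k\;,\qquad
S_i^*S_j-q_{ji}S_jS_i^*=\frac{\delta_{ij}-q_{ji}S_jS_i^*}{n+1}\;.
\end{equation}

Let $I\subset\A_\Theta$ be a graded left ideal. Let $P$ be the orthogonal projection onto its closure, $Q=1-P$, and $\QQ_n=Q\HH_n$. On the quotient module $Q\HH$ we consider the operators
$$
T_i:=QS_i|_{Q\HH}\;,\qquad C_{ij}:=T_i^*T_j-q_{ji}T_jT_i^*\;.
$$
The quotient is \emph{$p$-essentially normal} if all the $C_{ij}$ belong to $\Sch^p$. Note that $C_{ii}$ is the ordinary self-commutator of $T_i$. We say that $I$ satisfies the \emph{degree estimate} if
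$$
\sup\nolimits_n\,(n+1)\,\|C_{ij}|_{\QQ_n}\|<\infty\qquad\text{for all }i,j\;.
$$
Let $\dim(\A_\Theta/I)$ be the least integer $r\geq0$ with $\dim\QQ_n=O(n^{r-1})$. The degree estimate implies $p$-essential normality for all $p>\dim(\A_\Theta/I)$, which is the assertion of the Arveson--Douglas conjecture.

It is convenient to work with
$$
B_i:=[P,S_i]=PS_iQ\;,\qquad b_n:=\max\nolimits_i\|B_i\|_{(n)}\;.
$$

\begin{lemma}\label{lemma:B}
The degree estimate holds if and only if $\sup_n n\,b_n^2<\infty$. For $p>\dim(\A_\Theta/I)$, the quotient is $p$-essentially normal if and only if $B_i\in\Sch^{2p}$ for all $i$.
\end{lemma}

\begin{proof}
Since $Q\HH$ is invariant under $S_i^*$, we have $T_jT_i^*=QS_jS_i^*Q$ and $T_i^*T_j=QS_i^*S_jQ-B_i^*B_j$. By \eqref{eq:rel}, the restriction of $C_{ij}+B_i^*B_j$ to $\QQ_n$ has norm at most $(n+1)^{-1}$ for $n\geq1$. In particular $C_{ij}+B_i^*B_j\in\Sch^p$ for $p>\dim(\A_\Theta/I)$. Both claims follow.
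\end{proof}

We call the numbers $\theta_{ijk}:=\theta_{ij}+\theta_{jk}+\theta_{ki}$ the \emph{fluxes} of $\Theta$. The next lemma, a Hilbert space version of Zhang's twist \cite{Zha96}, shows that only the fluxes matter.

\begin{lemma}\label{lemma:twist}
Let $\theta'_{ij}=\theta_{ij}+t_i-t_j$ with $t_i\in\R$. There is a graded linear isometry of $\A_{\Theta'}$ onto $\A_\Theta$ that fixes the linear forms, gives a bijection between graded left ideals, and preserves the numbers $b_n$.
\end{lemma}

\begin{proof}
On $\HH_n$ put $S_i'=e^{2\pi\ii nt_i}S_i$. These operators satisfy the relations of $\A_{\Theta'}$. The map $a\mapsto a(S')1$ multiplies each monomial by a phase, fixes the linear forms, and intertwines left multiplication by $z_i$ with $S'_i$. In each degree $S_i'$ is a unimodular multiple of $S_i$. So the two tuples have the same graded invariant subspaces, with the same $b_n$.
\end{proof}

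\section{Rational fluxes}\label{sec:rat}
The commutative theorem reads as follows (see \cite[Theorem A]{BD26}, and also \cite{DFT26}): \emph{for $\Theta=0$ and any $d$, every homogeneous ideal satisfies the degree estimate.} It has the following consequence, which covers in particular every $\Theta$ when $d\leq2$.

\begin{prop}\label{prop:rat}
If all fluxes of $\Theta$ are rational, every graded left ideal of $\A_\Theta$ satisfies the degree estimate.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:twist} with $t_i=\theta_{1i}$, we may assume that $q_{ij}^m=1$ for some $m\geq1$ and all $i,j$. Let $\mathcal{B}$ be the twisted group algebra of $(\Z/m\Z)^d$, with generators $u_i$ and relations $u_iu_j=q_{ij}u_ju_i$, $u_i^m=1$. We make its $m^d$ ordered monomials orthonormal. With commuting variables $x_i$ and the Drury--Arveson norm on $\C[x]$, the formula $\iota(z_i)=x_i\otimes u_i$ defines an isometric homomorphism $\iota:\A_\Theta\to\C[x]\otimes\mathcal{B}$. Its image is the fixed algebra of the finite group $G$ of unitary automorphisms
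$$
x_i\mapsto\zeta_ix_i\;,\qquad u_i\mapsto\zeta_i^{-1}u_i\;,\qquad \zeta_i^m=1\;.
$$
Let $M$ be the left ideal of $\C[x]\otimes\mathcal{B}$ generated by $\iota(I)$, and $\tilde P$ the projection onto its closure. This ideal is $G$-invariant, and averaging over $G$ shows that $M^G=\iota(I)$. Thus $\tilde P\iota=\iota P$. Moreover $\tilde P$ commutes with left multiplication by $u_i$, a unitary of finite order that preserves $M$. Therefore
$$
b_n\leq\max\nolimits_i\|[\tilde P,x_i]\|_{(n)}\;.
$$

We remove the multiplicity by adding variables, as in \cite{Sha11}. Identify $\mathcal{B}$ with the space of linear forms in $m^d$ new commuting variables $y$, and let $J\subset\C[x,y]$ be the homogeneous ideal generated by $M$. It is graded in $x$ and in $y$ separately, and its part of degree one in $y$ is $M$. In bidegree $(n,1)$, the Drury--Arveson norm is $(n+1)^{-1/2}$ times the norm of $\C[x]\otimes\mathcal{B}$. It follows that $\|[\tilde P,x_i]\|_{(n)}\leq\sqrt2\,b_{n+1}(J)$. Now apply the commutative theorem to $J$, and use Lemma \ref{lemma:B}.
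\end{proof}

\section{Preliminaries about continued fractions}\label{sec:cf}
From now on $\theta=[a_0;a_1,a_2,\ldots]$ is irrational and $q=e^{2\pi\ii\theta}$. We refer to \cite{Khi64} for the standard properties of its convergents $h_\nu/N_\nu$. In this section and the next we fix one convergent $h/N=h_\nu/N_\nu$ with $N\geq2$, and put
\begin{equation}\label{eq:data}
\eta:=\theta-\frac hN\;,\qquad \kappa:=N^2|\eta|\;,\qquad A:=\max(a_1,\ldots,a_\nu)\;.
\end{equation}
Recall that
\begin{equation}\label{eq:cf}
\kappa<\frac1{a_{\nu+1}}\;,\qquad A\leq N\;,\qquad hN_{\nu-1}\equiv\pm1\pmod N\;,
\end{equation}
and that $N_{\nu-1}/N=[0;a_\nu,\ldots,a_1]$. The letters $c,C$, with or without subscripts, denote positive absolute constants. Those without subscripts may change from line to line.

The first lemma is a classical discrepancy estimate. Braces denote the fractional part.

\begin{lemma}\label{lemma:disc}
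Let $\bar h$ be an inverse of $h$ modulo $N$. For $x\in\R$ and $1\leq L\leq N$,
$$
\bigg|\sum_{m=0}^{L-1}\Big(\big\{x\pm m\bar h/N\big\}-\tfrac12\Big)\bigg|\leq C\min\big(L,\,A\log(2L)\big)\;.
$$
\end{lemma}

\begin{proof}
The bound by $L$ is trivial. By \eqref{eq:cf} we may replace $\bar h/N$ with $\beta=N_{\nu-1}/N$. If $u/v$ is a convergent of $\beta$, the points $x\pm m\beta$, $0\leq m<v$, lie within $1/v$ of the points $x\pm mu/v$, which are equally spaced modulo $1$. So for $L=v$ the sum is bounded by an absolute constant, uniformly in $x$.

The denominators $1=v_0\leq v_1<\ldots<v_\nu=N$ of the convergents of $\beta$ satisfy $v_{j+1}\leq(A+1)v_j$ and $v_{j+2}\geq2v_j$. The greedy algorithm therefore writes $L$ as a sum of at most $CA\log(2L)$ of them. Split the sum into the corresponding blocks.
\end{proof}

The partial products of $\prod_j(1-q^jw)$ can be very large or very small, cf.~\cite{Lub99}. The product of exactly $N$ factors is much more stable. Define a form of degree $N$ in two commuting variables by
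\begin{equation}\label{eq:E}
E(z_1,z_2):=\prod_{j=0}^{N-1}(z_2-q^jz_1)-(z_2^N-z_1^N)\;.
\end{equation}

\begin{lemma}\label{lemma:E}
There are $c_1,C_1$ such that, if $\kappa\log(2A)\leq c_1$, then for all $z_1,z_2\in\C$
$$
|E(z_1,z_2)|\leq\delta\max(|z_1|,|z_2|)^N\;,\qquad\delta:=C_1\kappa\log(2A)\;.
$$
\end{lemma}

\begin{proof}
It is enough to prove $|E(w,1)|\leq C\kappa\log(2A)$ on the circle $|w|=1-1/N$. Indeed, we can then apply the maximum principle to $E(w,1)$ inside the circle and to $w^{-N}E(w,1)$ outside it, and use $(1-1/N)^{-N}\leq4$.

Let $\zeta=e^{2\pi\ii h/N}$ and $K_j=\zeta^jw/(1-\zeta^jw)$, for $0\leq j<N$. Since $\prod_j(1-\zeta^jw)=1-w^N$,
\begin{equation}\label{eq:prod}
E(w,1)=(1-w^N)\Big(\prod\nolimits_j(1+y_j)-1\Big)\;,\qquad y_j:=(1-e^{2\pi\ii\eta j})K_j\;.
\end{equation}
Write $\arg w=2\pi(m_0+s)/N$ with $m_0\in\Z$ and $|s|\leq\frac12$. For integers $-N/2<m\leq N/2$ define $j(m)$ by
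$$
j(m)/N=\{(m-m_0)\bar h/N\}\;.
$$
This enumerates the indices $j$, and $\zeta^{j(m)}w$ has argument $2\pi(m+s)/N$. Hence $|1-\zeta^{j(m)}w|\geq c(1+|m|)/N$, and
$$
|K_{j(m)}|\leq\frac{CN}{1+|m|}\;,\qquad |K_{j(m+1)}-K_{j(m)}|\leq\frac{CN}{(1+|m|)^2}\;.
$$
In particular $|y_{j(m)}|\leq C\kappa/(1+|m|)$. For $c_1$ small we can expand the logarithms and the exponentials, and obtain
\begin{equation}\label{eq:log}
\sum\nolimits_j\log(1+y_j)=-2\pi\ii\eta N\sum\nolimits_j\frac jN\,K_j+O(\kappa^2)\;.
\end{equation}
We have $\sum_jK_j=Nw^N/(1-w^N)=O(N)$, because $|w|^N\leq e^{-1}$. We now sum by parts, separately over $m\geq0$ and over $m<0$, and use Lemma \ref{lemma:disc}:
$$
\bigg|\sum_m\Big(\frac{j(m)}N-\frac12\Big)K_{j(m)}\bigg|
\leq CN+CN\sum_{L\geq1}\frac{\min(L,A\log(2L))}{L^2}\leq CN\log(2A)\;.
$$
The last inequality follows by splitting the series at $L=A^2$. So \eqref{eq:log} is $O(\kappa\log(2A))$, and the claim follows from \eqref{eq:prod}.
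\end{proof}

\section{A linear ideal near a root of unity}\label{sec:line}
In this section $d=3$, the flux $\theta_{123}$ is $\theta$, and $I$ is the left ideal generated by $z_1+z_2+z_3$. We apply Lemma \ref{lemma:twist}, followed by the unitary automorphism $z_2\mapsto-z_2$. Neither changes $b_n$, so we may assume that
$$
z_1z_2=z_2z_1\;,\quad z_2z_3=z_3z_2\;,\quad z_3z_1=qz_1z_3\;,\qquad I=\A_\Theta(z_1-z_2+z_3)\;.
$$
Since there are no zero divisors, $\dim\QQ_n=\dim\HH_n-\dim\HH_{n-1}=n+1$.

We keep the notation \eqref{eq:data} and assume throughout that
\begin{equation}\label{eq:hyp}
\kappa\log^2(2A)\leq c_2\;.
\end{equation}
Here $c_2$ is so small that Lemma \ref{lemma:E} applies and
\begin{equation}\label{eq:small}
\delta^2<\kappa\leq\tfrac1{400}\;.
\end{equation}
We consider degrees $n$ in the range
\begin{equation}\label{eq:range}
300\,|\eta|^{-1}\leq n\leq600\,|\eta|^{-1}\;.
\end{equation}
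For these $N^2/n\leq\kappa/300$, and in particular $N\leq n/48$.

\subsection{Normalized powers of the variables}
For $s\in\Z$ put $W(s)=(s+1)(s+2)\cdots(s+N)$ if $s\geq0$, and $W(s)=0$ if $s<0$. For $k\in\Z^3$ with at least one non-negative entry, put
$$
D(k):=W(k_1)+W(k_2)+W(k_3)\;,\qquad g_i(k):=\sqrt{W(k_i)/D(k)}\;.
$$
We define operators on $\HH$ by
$$
X_ie_k:=g_i(k)\,e_{k+N\eps_i}\;,\qquad Ze_k:=q^{Nk_3}e_k\;.
$$
Then $\sum_iX_i^*X_i=1$. The unitary $Z$ commutes with $X_1$ and $X_2$, while
\begin{equation}\label{eq:ZX}
ZX_3=e^{\ii\phi}X_3Z\;,\qquad\phi:=2\pi N^2\eta\;,\qquad|\phi|=2\pi\kappa\;.
\end{equation}

\begin{lemma}\label{lemma:X}
If $k\in\Z^3$ has an entry that is at least $n/4$, then for all $i,j$
\begin{equation}\label{eq:lip}
|g_i(k+\eps_j)-g_i(k)|\leq8N/n\;.
\end{equation}
Moreover $\|[X_i,X_j^*]\|_{(n)}\leq16N^2/n$.
\end{lemma}

\begin{proof}
Let $m$ be the largest entry of $k$. For $0\leq s\leq m$ we have
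$$
\frac{W(s+1)}{W(s)}=1+\frac N{s+1}\;,\qquad
\frac{W(s)}{W(m)}\leq\frac{(s+1)(s+2)}{(m+1)(m+2)}\leq\frac{2(s+1)^2}{(m+1)^2}\;,
$$
where we used $N\geq2$. Hence
$$
0\leq\sqrt{W(s+1)}-\sqrt{W(s)}\leq\frac N{m+1}\sqrt{W(m)}\;.
$$
This also holds for $s=-1$, by the bound on $W(0)/W(m)$, and trivially for $s<-1$. So the vector $V(k)=(\sqrt{W(k_i)})_i\in\R^3$ satisfies $\|V(k+\eps_j)-V(k)\|\leq4Nn^{-1}\|V(k)\|$. Since $(g_1,g_2,g_3)=V/\|V\|$, we get \eqref{eq:lip}.

For $|k|=n$, the vector $[X_i,X_j^*]e_k$ is $e_{k+N\eps_i-N\eps_j}$ times
$$
g_i(k-N\eps_j)\,g_j(k-N\eps_j)-g_i(k)\,g_j(k+N\eps_i-N\eps_j)\;.
$$
(If the index has a negative entry, both terms vanish.) We have $0\leq g_i\leq1$, and $2N$ applications of \eqref{eq:lip} bound this coefficient by $16N^2/n$.
\end{proof}

Now set
$$
R_1:=ZX_1\;,\qquad R_2:=X_2\;,\qquad R_3:=X_3\;,\qquad\rho:=R_1-R_2+R_3\;.
$$

\begin{lemma}\label{lemma:rho}
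For all $u\in\QQ_n$ we have $\|\rho^*u\|\leq\delta\|u\|$.
\end{lemma}

\begin{proof}
For a polynomial $f(z_1,z_2)$ we have, modulo $I$,
$$
z_3f(z_1,z_2)=f(qz_1,z_2)z_3\equiv f(qz_1,z_2)(z_2-z_1)\;.
$$
By induction $z_3^N\equiv\prod_{j=0}^{N-1}(z_2-q^jz_1)$, that is,
\begin{equation}\label{eq:inI}
z_1^N-z_2^N+z_3^N-E(z_1,z_2)\in I\;.
\end{equation}

For the rest of this proof we use the Fock norm $\|z^k\|^2=k!$, and identify its normalized monomials with the $e_k$. In each degree this identification is a scalar, so it preserves $I$ and $\QQ_n$. Let $D$ also denote the diagonal operator with entries $D(k)$. Then $R_i$ is $D^{-1/2}$ followed by right multiplication by $z_i^N$. Let $R_E$ be $D^{-1/2}$ followed by right multiplication by $E$. By \eqref{eq:inI}, $\rho-R_E$ maps $\A_\Theta$ into $I$. So $\rho^*u=R_E^*u$, and it remains to show that $\|R_E\|\leq\delta$.

If $f=\sum_jf_j(z_1,z_2)z_3^j$, then $fE=\sum_jf_j(z_1,z_2)E(q^jz_1,z_2)z_3^j$, and the summands are orthogonal. The Fock norm of a polynomial in $z_1,z_2$ is its $L^2$ norm for the Gaussian measure on $\C^2$. Thus Lemma \ref{lemma:E} gives
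$$
\|fE\|^2\leq\delta^2\big(\|fz_1^N\|^2+\|fz_2^N\|^2\big)\leq\delta^2\|D^{1/2}f\|^2\;,
$$
as required.
\end{proof}

\subsection{The positive commutator}
The next proposition is the central step.

\begin{prop}\label{prop:key}
For every $n$ in the range \eqref{eq:range},
$$
\|[P,R_1]\|_{(n-N)}+\|[P,R_3]\|_{(n-N)}>\tfrac1{20}\;.
$$
\end{prop}

\begin{proof}
Suppose not. Let $\lambda=\ii\,\mathrm{sign}(\phi)$, and consider
$$
L:=R_3^*-\lambda R_1^*:\HH_n\to\HH_{n-N}\;.
$$
Since $\dim\QQ_n>\dim\QQ_{n-N}$, there is a unit vector $u\in\QQ_n$ with $QLu=0$. Then $Lu=PLQu$, and our assumption gives $\|Lu\|\leq\frac1{20}$. By Lemma \ref{lemma:rho} and \eqref{eq:small}, also $\|\rho^*u\|\leq\frac1{20}$. With $v:=R_1^*u$ we have
$$
R_3^*u=\lambda v+Lu\;,\qquad R_2^*u=(1+\lambda)v+Lu-\rho^*u\;.
$$
By Lemma \ref{lemma:X},
$$
\sum\nolimits_i\|R_i^*u\|^2=\sum\nolimits_i\|X_i^*u\|^2\geq1-48N^2/n\geq0.99\;.
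$$
The triple $(v,(1+\lambda)v,\lambda v)$ has norm $2\|v\|$. Hence $2\|v\|\geq0.99-\frac3{20}$, and $\|v\|\geq\frac25$.

We now compute $[\rho,\rho^*]$ on $\HH_n$. Unless $\{i,j\}=\{1,3\}$, the commutator $[R_i,R_j^*]$ is a power of $Z$ times $[X_i,X_j^*]$. From \eqref{eq:ZX} we get $X_3^*Z=e^{\ii\phi}ZX_3^*$, so that
$$
[R_1,R_3^*]=(1-e^{\ii\phi})R_1R_3^*+e^{\ii\phi}Z[X_1,X_3^*]\;,
$$
and $[R_3,R_1^*]$ is the adjoint of this operator. We bound the nine commutators $[X_i,X_j^*]$ by Lemma \ref{lemma:X}, and use $\mathrm{Re}\big((1-e^{\ii\phi})\lambda\big)=|\sin\phi|$:
\begin{align*}
\|\rho^*u\|^2\geq\inner{[\rho,\rho^*]u,u}
&\geq2\,\mathrm{Re}\big((1-e^{\ii\phi})\inner{\lambda v+Lu,v}\big)-144N^2/n\\
&\geq2\|v\|\big(|\sin\phi|\,\|v\|-\tfrac1{20}|\phi|\big)-0.48\,\kappa\;.
\end{align*}
By \eqref{eq:small} we have $|\sin\phi|\geq0.9\,|\phi|$. Since $|\phi|=2\pi\kappa$ and $\|v\|\geq\frac25$, it follows that
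$$
\|\rho^*u\|^2\geq0.8\cdot0.31\cdot2\pi\kappa-0.48\,\kappa>\kappa>\delta^2\;.
$$
This contradicts Lemma \ref{lemma:rho}.
\end{proof}

\subsection{From right to left multiplication}
The $R_i$ come from right multiplication, whereas $b_n$ measures commutators with left multiplication. In the range \eqref{eq:range}, the $N$th powers of the two differ by slowly varying phases.

\begin{lemma}\label{lemma:transfer}
For $i=1,3$ and $n$ in the range \eqref{eq:range},
$$
\|[P,R_i]\|_{(n-N)}\leq C\sum_{m=n-N}^{n-1}b_m+C\sqrt{N\,b_{n-N-1}}+4\left(\tfrac34\right)^{N/2}.
$$
\end{lemma}

\begin{proof}
Let $\Lambda_j=S_jS_j^*$. By \eqref{eq:rel} it is diagonal, with entries $k_j/m$ on $\HH_m$. The Leibniz rule gives
\begin{equation}\label{eq:Lambda}
\|[P,\Lambda_j]\|_{(m)}\leq2b_{m-1}\;.
\end{equation}
We have $S_i=\Lambda_i^{1/2}U_i$, with isometries $U_1e_k=e_{k+\eps_1}$ and $U_3e_k=q^{k_1}e_{k+\eps_3}$. On $\HH_{n-N}$ we can then write $R_i=U_i^NG_i$, where $G_i$ is diagonal with entries
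$$
G_1(k)=g_1(k)\,e^{2\pi\ii N\eta k_3}\;,\qquad G_3(k)=g_3(k)\,e^{-2\pi\ii N\eta k_1}\;.
$$
By \eqref{eq:lip} and the inequality $N|\eta|\leq600N/n$, these functions have Lipschitz constant at most $CN/n$ on $\{k\in\N^3:|k|=n-N\}$. So $G_i$ is a function of $(N\Lambda_1,N\Lambda_2,N\Lambda_3)$ which is bounded by $1$ and has Lipschitz constant at most $C$. Lemma \ref{lemma:app} and \eqref{eq:Lambda} give
\begin{equation}\label{eq:G}
\|[P,G_i]\|_{(n-N)}\leq C\sqrt{N\,b_{n-N-1}}\;.
\end{equation}

Fix $\chi\in C_c^\infty(\R)$ with $\chi(x)=x^{-1/2}$ on $[\frac16,1]$ and $|x^{1/2}\chi(x)|\leq1$ on $[0,1]$. The operator $Y_i:=\chi(\Lambda_i)S_i$ is a contraction. By Fourier inversion, and because $\|[P,e^{\ii t\Lambda_i}]\|_{(m+1)}\leq2|t|\,b_m$, we have $\|[P,Y_i]\|_{(m)}\leq Cb_m$. Therefore
\begin{equation}\label{eq:Y}
\|[P,Y_i^N]\|_{(n-N)}\leq C\sum\nolimits_{m=n-N}^{n-1}b_m\;.
\end{equation}

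Let $|k|=n-N$. If $k_i\geq n/6$, then $Y_i^Ne_k=U_i^Ne_k$. If $k_i<n/6$, then, since some entry of $k$ is at least $n/4$,
$$
g_i(k)^2\leq\Big(\frac{n/6+N}{n/4}\Big)^N\leq\left(\tfrac34\right)^N\;.
$$
Thus $\|R_i-Y_i^NG_i\|_{(n-N)}\leq2(\frac34)^{N/2}$. Combine this with \eqref{eq:G} and \eqref{eq:Y}.
\end{proof}

\begin{prop}\label{prop:avg}
There are absolute constants $N_*$ and $c_3>0$ with the following property. Suppose that $N\geq N_*$ and that \eqref{eq:hyp} holds, and let $J$ be the set of integers between $|\eta|^{-1}$ and $600\,|\eta|^{-1}$. Then
$$
\frac1{\#J}\sum_{m\in J}b_m\geq\frac{c_3}N\;.
$$
\end{prop}

\begin{proof}
Choose $N_*$ with $8(\frac34)^{N_*/2}\leq\frac1{40}$. By Proposition \ref{prop:key} and Lemma \ref{lemma:transfer},
$$
N\,b_{n-N-1}+\sum\nolimits_{m=n-N}^{n-1}b_m\geq c
$$
for all $n$ in the range \eqref{eq:range}. Add these inequalities. There are at least $\frac13\#J$ of them, all indices that occur lie in $J$, and each $b_m$ has total coefficient at most $2N$.
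\end{proof}

\section{Essential normality and Diophantine approximation}\label{sec:main}
The \emph{irrationality exponent} $\mu(\theta)\in[2,\infty]$ of an irrational number $\theta$ is the supremum of the $\mu$ for which $|\theta-h/N|\leq N^{-\mu}$ has infinitely many rational solutions. The Liouville numbers are those with $\mu(\theta)=\infty$. We can now state our main result.

\begin{thm}\label{thm}
Let $d\geq3$, let $\Theta$ be a real antisymmetric $d\times d$ matrix, and put $\theta=\theta_{12}+\theta_{23}+\theta_{31}$. Let $I=\A_\Theta(z_1+z_2+z_3)$, so that $\dim(\A_\Theta/I)=d-1$.
\begin{itemize}
\item[(i)] If all fluxes of $\Theta$ are rational, then every graded left ideal satisfies the degree estimate. In particular the quotient by $I$ is $p$-essentially normal for all $p>d-1$.
\item[(ii)] If $\theta$ is irrational and its partial quotients are unbounded, then $I$ does not satisfy the degree estimate. This is the case for almost every $\Theta$.
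\item[(iii)] If $\theta$ is irrational and $d-1<p<\frac12(d-2)\mu(\theta)$, then the quotient by $I$ is not $p$-essentially normal. If $\theta$ is a Liouville number, it is not $p$-essentially normal for any finite $p$.
\end{itemize}
\end{thm}

Part (i) is Proposition \ref{prop:rat}. For the other two parts we need to pass from three variables to $d$. Let $\A'\subset\A_\Theta$ be the subalgebra generated by $z_1,z_2,z_3$, and let $b'_m$ be the numbers attached to its left ideal $I'=\A'(z_1+z_2+z_3)$.

\begin{lemma}\label{lemma:d}
We have $b_m\geq b'_m$. Moreover, for $p\geq1$,
$$
\sum_{i=1}^3\mathrm{Tr}\,(B_i^*B_i)^p\geq2^{-p}\sum_{m\geq0}\binom{m+d-3}{d-3}(b'_m)^{2p}\;.
$$
\end{lemma}

\begin{proof}
Let $z^l$, $l\in\N^{d-3}$, run over the monomials in $z_4,\ldots,z_d$. The spaces $z^l\A'_m$ are mutually orthogonal, they span $\A_\Theta$, and $I=\bigoplus_{l,m}z^lI'_m$. The map $a\mapsto z^la$ is a multiple of an isometry on each $\A'_m$. Under the resulting unitary identifications, for $i\leq3$ the operator $S_i:z^l\A'_m\to z^l\A'_{m+1}$ is the $i$th shift of $\A'$ times a scalar of modulus
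$$
\Big(\frac{m+1}{m+|l|+1}\Big)^{1/2}.
$$
So $B_i$ is the orthogonal direct sum, over $(l,m)$, of the same multiples of the degree $m$ blocks of the corresponding operator for $I'$. Take $l=0$ for the first claim, and all $l$ with $|l|\leq m$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose that the partial quotients of $\theta$ are unbounded. Then $a_{\nu+1}>\max(a_1,\ldots,a_\nu)$ for infinitely many $\nu$. Along these indices, \eqref{eq:cf} gives
$$
\kappa\log^2(2A)\leq a_{\nu+1}^{-1}\log^2(2a_{\nu+1})\to0\;,
$$
so Proposition \ref{prop:avg} applies to all but finitely many of them. For each, it gives a degree $m\geq|\eta|^{-1}$ with $b'_m\geq c_3/N$. Then
$$
m\,b_m^2\geq c_3^2/\kappa>c_3^2\,a_{\nu+1}\;,
$$
which is unbounded. By Lemma \ref{lemma:B} the degree estimate fails. Almost every real number has unbounded partial quotients \cite{Khi64}, so (ii) is proved.

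Now let $d-1<p<\frac12(d-2)\mu(\theta)$, and choose $\mu$ with $2p/(d-2)<\mu<\mu(\theta)$. Then $\mu>2$, and by Legendre's criterion infinitely many convergents satisfy $|\eta|\leq N^{-\mu}$. Along them
$$
\kappa\log^2(2A)\leq N^{2-\mu}\log^2(2N)\to0\;,
$$
so Proposition \ref{prop:avg} applies again. With Jensen's inequality it gives
$$
\sum\nolimits_{m\in J}(b'_m)^{2p}\geq|\eta|^{-1}(c_3/N)^{2p}\;.
$$
Every $m\in J$ is at least $|\eta|^{-1}$. By Lemma \ref{lemma:d}, there is $\gamma>0$, depending only on $d$ and $p$, such that
$$
\sum\nolimits_{i=1}^3\mathrm{Tr}\,(B_i^*B_i)^p\geq\gamma\,|\eta|^{-(d-2)}N^{-2p}\geq\gamma\,N^{(d-2)\mu-2p}\;.
$$
The right hand side is unbounded, so some $B_i$ is not in $\Sch^{2p}$. By Lemma \ref{lemma:B} the quotient is not $p$-essentially normal. If $\mu(\theta)=\infty$ this holds for all $p>d-1$, and hence for all finite $p$, because the Schatten classes increase with $p$.
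\end{proof}

We end with some remarks on the range of the theorem. By part (iii), the bound $p>\dim(\A_\Theta/I)$ predicted by Douglas fails when $\mu(\theta)>2+\frac2{d-2}$. Arveson's weaker bound $p>d$ fails when $\mu(\theta)>2+\frac4{d-2}$. Thus every $\theta$ with $\mu(\theta)>2$ gives a counterexample to both in sufficiently many variables.

No rate of decay holds for all $\theta$, even when $d=3$. Given positive numbers $\omega_m\to0$, choose each $a_{\nu+1}$ so large that \eqref{eq:hyp} holds and that $\omega_m\leq N_\nu^{-2}$ for $m\geq a_{\nu+1}$. Proposition \ref{prop:avg} then gives $\limsup_m b_m/\omega_m=\infty$.

Our lower bound $c_3/N$ tends to zero along the convergents. It therefore leaves open whether the $C_{ij}$ are compact for every $\Theta$. We also do not know whether the degree estimate holds when $\theta$ is irrational with bounded partial quotients, or whether the exponent in (iii) is optimal.

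\appendix
\section{A commutator inequality}\label{app}
Inequalities of the following kind are well known, and sharper ones for a single operator can be found in \cite{AP10}. We include a short proof of the version used in Lemma \ref{lemma:transfer}.

\begin{lemma}\label{lemma:app}
Let $H=(H_1,H_2,H_3)$ be commuting self-adjoint operators on a finite-dimensional Hilbert space. Let $G$ be a function on their joint spectrum with $|G|\leq1$ and Lipschitz constant at most $1$. If $\|X\|\leq1$ and $\|[X,H_j]\|\leq\beta$ for all $j$, then
$$
\|[X,G(H)]\|\leq C\sqrt\beta\;,
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume $\beta>0$. Fix a Schwartz function $\psi$ on $\R^3$ with integral $1$, whose Fourier transform $\int\psi(s)e^{\ii s\cdot\xi}ds$ is supported in $[-1,1]^3$. For $r>0$ put
$$
X_r:=\int_{\R^3}\psi(s)\,e^{\ii s\cdot H/r}Xe^{-\ii s\cdot H/r}\,ds\;.
$$
Then $\|X_r\|\leq C$ and $\|X-X_r\|\leq C\beta/r$. For $a\in\Z^3$, let $F_a$ be the spectral projection of $H$ for the cube $r(a+[0,1)^3)$. By the support condition,
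$$
X_r=\sum_{a'\in\{-1,0,1\}^3}\;\sum_{a\in\Z^3}F_{a+a'}X_rF_a\;.
$$
For fixed $a'$, the terms of the inner sum have mutually orthogonal initial spaces and mutually orthogonal ranges. The function $G$ varies by at most $Cr$ on the union of two adjacent cubes. Hence $\|[X_r,G(H)]\|\leq Cr$, and $\|[X,G(H)]\|\leq C(r+\beta/r)$. Take $r=\sqrt\beta$.
\end{proof}

\end{document}
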